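# Glass Transitions of the Balanced $M$-$p$ Models for All $M$ and Even $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the glass transition in the fully connected balanced $M$-$p$ spin glass for every even $p\ge4$ and every integer $M\ge p/2$. We neither truncate the free energy nor assume a pattern of replica symmetry breaking. The transition is continuous if and only if $M\le p/2+1$ or $(M,p)=(5,6)$. For $p=4$ this proves the discontinuity at all integers $M>3$ conjectured by Yeo and Moore. For $p=6,10,\dots$ it locates a threshold which the cubic Landau criterion cannot detect. Every continuous transition leads to full replica symmetry breaking (FRSB), except at $(M,p)=(3,4)$, where it leads to one-step breaking (1RSB). For each $p$ and all sufficiently large $M$, the state below the discontinuous transition is exactly 1RSB. Finally, in all discontinuous cases except possibly $(4,4)$ and $(5,4)$, the jump of $q(x)$ from zero survives at all lower temperatures. This excludes a Gardner phase in which $q(x)$ rises continuously from zero.

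## I. Introduction

Mean-field spin glasses of the Potts and $p$-spin type [1,2] underlie the random first order transition theory of structural glasses [3]. The $M$-$p$ models carry this physics onto a lattice by placing $M$ Ising spins on each site. In the balanced version [4], each interaction couples $p/2$ spins on one site to $p/2$ spins on another. To interpret a simulation of such a model, one needs to know which transition its fully connected limit has.

That question has so far been studied mainly by expanding in the overlap. Caltagirone et al. [5] computed the ratio $w_2/w_1$ of the cubic couplings and used $w_2/w_1>1$ as a sufficient condition for a discontinuous transition. They pointed out that this test is silent for odd $p/2$, where $w_2=0$ for every $M$.

Yeo and Moore [6] took the expansion for $p=4$ to quintic order. They found a continuous transition to FRSB for $M<2.47$, a continuous transition to 1RSB up to $M=3$, and a discontinuous one beyond. Their truncated theory loses its solution for $M\gtrsim14.41$, and they conjectured that the discontinuous transition occurs for all $M>3$. They also obtained a Gardner phase in which $q(x)$ rises continuously from zero, unlike that of Ref. [1]. Recent simulations at $M=p=4$ show no sign of the discontinuity, which their authors attribute to finite size [7].

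Rigorous results are available for scalar Ising spins. They include FRSB in the Sherrington-Kirkpatrick (SK) model [8], and the transition temperature [9] and glass phases [10] of the $p$-spin model. Here we treat the whole balanced family at that level of rigor.

Let $\mu$ be the Parisi measure, whose distribution function $x(q)$ is the inverse of $q(x)$. Let $T_c$ be the temperature at which the quadratic Landau coefficient vanishes. For even $p\ge4$ and integer $M\ge p/2$, there is a temperature $T_g\ge T_c$ such that $\mu=\delta_0$ exactly when $T\ge T_g$. We prove the following.

1. If $M\le p/2+1$ or $(M,p)=(5,6)$, the transition is continuous: $T_g=T_c$, and the support of $\mu$ shrinks to zero as $T\uparrow T_g$. In every other case it is discontinuous: $T_g>T_c$, and just below $T_g$ the measure has an atom at zero, with its remaining mass above a fixed positive overlap.
2. Just below a continuous transition, the support of $\mu$ is an interval $[0,q_{\rm EA}]$. The only exception is $(3,4)$, where $\mu$ consists of two atoms.
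3. For each $p$ there is an $M_0(p)$ such that, for $M\ge M_0(p)$, $\mu$ consists of two atoms just below $T_g$.
4. In every discontinuous case other than $(4,4)$ and $(5,4)$, there is a $q_0>0$ such that $\mu(\{0\})>0$ and $\mu((0,q_0))=0$ at all $T>0$.

In Secs. II A and II B we reduce the calculation of $T_g$ to a single-site problem. Result 1 is proved in Sec. II C, using an inequality derived in Appendix A. Results 2 and 3 are obtained in Secs. II D–II F, with a cavity calculation given in Appendix B. Result 4 is proved in Sec. II G. In Sec. III we discuss the consequences and what remains open.

## II. The fully connected model for general even $p$

Put $k=p/2$ and $K=\binom Mk$. For each $k$-element subset $\alpha$ of $\{1,\dots,M\}$, let $\Psi_\alpha=\prod_{i\in\alpha}S_i$. The Hamiltonian on $N$ sites is
$$
H=-\sum_{\ell<\ell'}\sum_{\alpha,\alpha'}J^{\alpha\alpha'}_{\ell\ell'}\Psi_\alpha(\ell)\Psi_{\alpha'}(\ell'),\tag{1}
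$$
with independent centered Gaussian couplings of variance $1/(NM^{p-1})$.

The vectors $\Psi\in\{\pm1\}^K$ form a group $\Omega$ under componentwise multiplication. Its size is at most $2^M$, and at most $2^{M-1}$ for even $k$. We write ${\rm Av}$ for the uniform average over $\Omega$, and set
$$
T_c^2=\frac{K}{M^{p-1}},\qquad t=\frac{T_c^2}{T^2},\qquad P(t)=\lim_{N\to\infty}\frac1N\,\overline{\ln Z}-M\ln2 .
$$
The overlap of two configurations is $q=(NK)^{-1}\sum_\ell\Psi(\ell)\cdot\Psi'(\ell)$. The covariance of $H/T$ is $NKtq^2/2$, apart from a diagonal term of order one which does not affect $P$.

We use the Parisi formula for bounded vector spins [11]. It applies to a covariance $N\xi(Q)$, where $Q$ is the overlap matrix. The function $\xi$ is to be smooth, convex and invariant under transposition, with $\xi(0)=0$, and $\xi$ and $\nabla\xi$ are to be increasing on positive matrices. After half the variance is subtracted from $-H/T$, the limit is an infimum over increasing matrix paths. A path $\pi$ enters only through $\nabla\xi(\pi)$ and $\pi\cdot\nabla\xi(\pi)-\xi(\pi)$.

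Here $\xi(Q)=t({\rm tr}\,Q)^2/2K$. The variance is constant, and the two quantities are $tq\,{\rm Id}$ and $Ktq^2/2$, with $q={\rm tr}\,\pi/K$. The order parameter is therefore a scalar, and
$$
P(t)=\min_\mu\mathcal P(\mu,t),\qquad \mathcal P=\Phi(0,0)-\frac{Kt}2\int_0^1q\,x(q)\,dq .\tag{2}
$$
Here $x(q)=\mu([0,q])$, and for $h\in\mathbb R^K$
$$
\partial_q\Phi+\frac t2\left(\Delta\Phi+x|\nabla\Phi|^2\right)=0,\qquad \Phi(1,h)=\ln{\rm Av}\,e^{h\cdot\Psi}.\tag{3}
$$
Values $q>1$ can be omitted, because the first variation given below shows that raising $x$ there lowers the functional.

The functional is strictly convex in $\mu$, so the minimizer is unique [12]. The solution $\Phi$ is convex in $h$. Its $h$-derivatives are bounded and depend continuously on $(t,\mu)$, with weak convergence for $\mu$ [12,13].

### A. Stationarity Conditions

We follow the method used for scalar spins in Refs. [13,14]. Let $dh_q=t\,x\nabla\Phi\,dq+\sqrt t\,d\mathcal B_q$, with $h_0=0$ and $\mathcal B$ a Brownian motion. Write $\Phi_n$ for the tensor $\nabla^n\Phi(q,h_q)$, and define
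$$
\Gamma(q)=\frac{\mathbb E|\Phi_1|^2}K,\qquad f(q)=\Gamma(q)-q,\qquad G(q)=\int_0^qf .
$$
Linearizing Eq. (3) gives
$$
\delta\mathcal P=\frac{Kt}2\int f\,\delta x\,dq=-\frac{Kt}2\int G\,d(\delta\mu).
$$
By convexity, $\mu$ is the minimizer if and only if it is supported on the global maximizers of $G$.

The $\Omega$ symmetry gives $f(0)=0$, and $f(1)<0$ because $|\nabla\Phi|^2<K$. Hence any points $q,q'$ in the support of the minimizer satisfy
$$
f(q)=0,\qquad f'(q)\le0,\qquad \int_q^{q'}f=0 .\tag{4}
$$

By Itô's formula and Eq. (3), $\Phi_n$ has martingale part $\sqrt t\,\Phi_{n+1}\cdot d\mathcal B$. The drift of $\Phi_a$ is zero, that of $\Phi_{ab}$ is $-tx\Phi_{ae}\Phi_{be}$, and that of $\Phi_{abc}$ is $-tx(\Phi_{abe}\Phi_{ce}+\Phi_{ace}\Phi_{be}+\Phi_{bce}\Phi_{ae})$. Repeated indices are summed. It follows that
$$
\Gamma'=\frac tK\mathbb E\,{\rm tr}\,\Phi_2^2,\qquad f''=t^2(A-2xB),\qquad A'-2xB'=tW,\tag{5}
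$$
where $A=\mathbb E|\Phi_3|^2/K$, $B=\mathbb E\,{\rm tr}\,\Phi_2^3/K\ge0$, and
$$
W=\frac1K\mathbb E\left[|\Phi_4|^2-12x\,\Phi_{abc}\Phi_{abe}\Phi_{ce}+6x^2\,{\rm tr}\,\Phi_2^4\right].\tag{6}
$$

If $q>0$ is in the support, then $f$ cannot be strictly convex on $[0,q]$. Otherwise $f(0)=f(q)=0$ would give $G(q)<G(0)$.

This shows that zero always belongs to the support. Indeed, below a smallest support point $q>0$ we would have $x=0$ and $f''=t^2A$. This is positive, since $\Phi$ has bounded gradient and is not affine.

### B. Replica Symmetric Solution

Consider one site observed through Gaussian noise. Let $y=s\Psi^0+\sqrt s\,z$, with $\Psi^0$ uniform on $\Omega$ and $z$ a standard Gaussian vector. Let $\langle\cdot\rangle$ be the posterior average, which has weight $e^{y\cdot\Psi}$. Define
$$
L(y)={\rm Av}\,e^{y\cdot\Psi-Ks/2},\qquad D(s)=\mathbb E\ln L(y),\qquad g(s)=\frac{\mathbb E|\langle\Psi\rangle|^2}K .
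$$
Thus $D$ is the relative entropy of $y$ with respect to pure noise. Gaussian integration by parts gives $D'=Kg/2$.

For $\mu=\delta_0$, the solution of Eq. (3) is $\Phi(1,h)+Kt(1-q)/2$, and $h_q$ has the law of $y$ at $s=tq$. Therefore
$$
f(q)=g(tq)-q,\qquad G(q)=\frac{2D(tq)}{Kt}-\frac{q^2}2 .\tag{7}
$$
So $\delta_0$ is the minimizer exactly when $D(s)\le Ks^2/4t$ for $s\le t$. The inequality then holds for $s>t$ too, because $g\le1$. We obtain
$$
\frac{T_g^2}{T_c^2}=\lambda\equiv\sup_{s>0}\frac{4D(s)}{Ks^2}.\tag{8}
$$
This is the analog of the criterion of Ref. [9]. The equation $f_M(\sigma)=0$ of Ref. [6] is the condition that this ratio be stationary at $s=\sigma^2$.

Let $n_j$ be the number of sets of $j$ distinct components of $\Psi$ whose product is identically one, and put $\rho=3n_3/K$. For $\mu=\delta_0$ and $q=0$, the tensors $\Phi_n$ are the cumulants of $\Psi$. The only nonzero third and fourth cumulants are $1$ on the sets just described and $-2$ on four equal indices. Hence
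$$
\Phi_2={\rm Id},\qquad |\Phi_3|^2=2\rho K,\qquad |\Phi_4|^2=4K+24n_4 .\tag{9}
$$
Equation (5) now gives $g'(0)=1$ and $g''(0)=2(\rho-1)$, so that
$$
\frac{4D(s)}{Ks^2}=1+\frac23(\rho-1)s+O(s^2).\tag{10}
$$
In particular $\lambda\ge1$. The number $\rho$ is the ratio $w_2/w_1$, and equals $M-2$ for $p=4$.

### C. The Order of the Transition

As $T\uparrow T_g$, compactness and uniqueness give $\mu\to\delta_0$. By Eq. (5), $f$ then converges in $C^1$ to the function in Eq. (7) at $t=1/\lambda$. Since $G=0$ on the support, the support can accumulate only at zero and at the points $\lambda s$, where $s$ attains the supremum in Eq. (8).

Suppose first that $\lambda>1$. The limiting slope $f'(0)=1/\lambda-1$ is negative, so near $T_g$ we have $f<0$ on a fixed interval $(0,q_0)$. This interval carries no mass, while zero is in the support and $\mu\ne\delta_0$. The transition is discontinuous.

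Keeping only the term $\Psi=\Psi^0$ in $L$ gives $D(s)\ge Ks/2-\ln|\Omega|$. At $s=4\ln|\Omega|/K$ this yields
$$
\lambda\ge\frac K{4\ln|\Omega|}.\tag{11}
$$
Let $M\ge k+2$. If $M\ge7$, then $K\ge M(M-1)/2>4M\ln2$. If $M=6$, we have $15>20\ln2$ for $k=2,4$, and $20>24\ln2$ for $k=3$. Therefore
$$
K>4\ln|\Omega|\qquad\text{whenever } M\ge\max(k+2,6),\tag{12}
$$
and in all these cases $\lambda>1$. For $(M,p)=(4,4)$ and $(5,4)$, Eq. (10) gives $\lambda>1$.

The remaining cases are $M=k$, $M=k+1$ and $(M,p)=(5,6)$. For them we prove in Appendix A that
$$
D(s)<Ks^2/4\qquad\text{for all } s>0 .\tag{13}
$$
Then $\lambda=1$, the supremum is not attained, and the largest support point $q_{\rm EA}$ tends to zero. This proves result 1.

In these continuous cases, Eqs. (6) and (9) give, uniformly on $[0,q_{\rm EA}]$ as $T\uparrow T_c$,
$$
A\to2\rho,\qquad B\to1,\qquad W=4+\frac{24n_4}K-24\rho x+6x^2+o(1).\tag{14}
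$$
The polynomial here is proportional to the quartic combination $y_1-xy_3+x^2y_5$ of Ref. [6].

### D. The 1RSB Solution

Take $(M,p)=(3,4)$, where $\rho=1$ and $n_4=0$, with $T$ just below $T_c$. The point $q_1=\inf\{q:x(q)\ge1/2\}$ is in the support. If it were positive, Eqs. (5) and (14) would make $f$ strictly convex on $[0,q_1]$, which we have excluded. Hence $x\ge1/2$ everywhere, and $W<0$ on $[0,q_{\rm EA}]$.

Since $df''=t^3W\,dq-2t^2B\,dx$, the function $f'$ is strictly concave on that interval. So $f$ has at most three zeros there. By Eq. (4), three support points would require five zeros. The measure therefore consists of exactly two atoms.

For a discontinuous transition there is a simple sufficient condition:
$$
\text{the supremum in Eq. (8) is attained at a single point } s_*,\ \text{ and }\ g'(s_*)<\lambda .\tag{15}
$$
Under this condition the support accumulates only at $0$ and $\lambda s_*$. The limiting $f'$ is negative at both points, so $f$ has at most one zero near each. Again $\mu$ consists of exactly two atoms just below $T_g$.

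### E. The Large-$M$ Limit

We now verify condition (15) for fixed $p$ and large $M$. Let $\psi$ and $m=2\psi'$ be the functions $D$ and $g$ of a single Ising spin. Put $\kappa=s\binom{M-1}{k-1}$, so that $sK=\kappa M/k$.

The single-site problem is the spiked tensor model with Ising prior. For this model it has been proved [15] that
$$
\lim_{M\to\infty}\frac{D}{M}=\mathcal D(\kappa)=\max_{r\ge0}\left[\psi(\kappa r^{k-1})-\frac{k-1}{2k}\kappa r^k\right].\tag{16}
$$
The convergence is locally uniform, since $D/M$ is uniformly Lipschitz in $\kappa$.

We first maximize $\mathcal D/\kappa^2$, using $r$ and $\gamma=\kappa r^{k-1}$ as variables. At fixed $\gamma$ the unique optimum is $r=2p\psi/[(p-1)\gamma]$, with value proportional to $\psi(\gamma)^{p-1}/\gamma^p$. The derivative of this value has the sign of $(p-1)\gamma\psi'-p\psi$, and
$$
\frac{d}{d\gamma}\left[(p-1)\gamma\psi'-p\psi\right]=\frac m2\left[(p-1)\eta-1\right],\qquad \eta=\frac{\gamma m'}m .
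$$
We show in Appendix A that $\eta$ decreases strictly from 1 to 0. The bracket on the left thus starts at zero, rises, and then falls to $-\infty$. So there is a unique maximizer $(\kappa_*,r_*)$, as for the $p$-spin model [9,10], and it satisfies
$$
r_*=m(\gamma_*),\qquad (p-1)\eta_*<1 .\tag{17}
$$
In particular $r_*$ is the only maximizer in Eq. (16) at $\kappa_*$. Hence $\mathcal D$ is differentiable there, with $\mathcal D'(\kappa_*)=r_*^k/2k$.

Next we show that all maximizers of $D/\kappa^2$ tend to $\kappa_*$. Large $\kappa$ is excluded by $D/M\le\kappa/2k$. For small $\kappa$, the inequality $\ln L\le L-1$ gives
$$
D\le{\rm Av}\exp\Big(s\sum_\alpha\Psi_\alpha\Big)-1 .
$$
The right side is a power series with nonnegative coefficients, starting at $s^2$. It is bounded in $M$ at $\kappa=1/2$, where the exponent is at most $(\sum_iS_i)^2/4M+O(1)$. Hence $D/(M\kappa^2)=O(1/M)$ uniformly for $\kappa\le1/2$, and small $\kappa$ is excluded too.

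In Appendix B we prove that, along any sequence with $M\to\infty$ and $\kappa\to\kappa_*$,
$$
\frac{sg'(s)}{g(s)}\to\frac{k\eta_*}{1-(k-1)\eta_*}.\tag{18}
$$
By Eq. (17) the limit is less than one. So for large $M$, the ratio $g(s)/s$ has negative derivative on the smallest interval containing all the maximizers. At each maximizer $g(s)/s=\lambda$. There is therefore only one, and $g'<\lambda$ there. This proves result 3.

### F. The FRSB Solution

In all continuous cases except $(3,4)$ we have $\rho=0$ (see Appendix A). Equation (14) then gives $W>0$ on $[0,q_{\rm EA}]$ just below $T_c$.

Suppose the support had a gap $(q_1,q_2)$. There $x$ is constant, so $f'''=t^3W>0$ and $f'$ is strictly convex. By Eq. (4), $f'\le0$ at both ends, and hence $f'<0$ inside. This contradicts $f(q_1)=f(q_2)=0$. The support is therefore all of $[0,q_{\rm EA}]$, which completes result 2.

The shape of the solution follows. On $[0,q_{\rm EA})$ we have $f''=0$, so $x=A/2B$. Also $x(0)=0$, because the $\Omega$ symmetry forces $A(0)=0$. As $T\uparrow T_c$,
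$$
\frac{dx}{dq}=\frac{tW}{2B}\to2+\frac{12n_4}K .\tag{19}
$$
The limit is the SK value 2 for $M\le k+1$, and is 20 for $(5,6)$. The cases $M=k$ and even $M=k+1$ reduce to the SK model, for which FRSB was known [8].

### G. The Jump at Low Temperatures

At $q=1$ we have $\Delta\Phi+|\nabla\Phi|^2=K$. The drift of $\Phi_2$ gives $d\,\mathbb E\Delta\Phi/dq=-Kx\Gamma'$. Integrating by parts,
$$
\frac1K\mathbb E\Delta\Phi(q,h_q)=1-x(q)\Gamma(q)-\int_{(q,1]}\Gamma\,d\mu .\tag{20}
$$
The $\Omega$ symmetry makes $\nabla^2\Phi(0,0)$ diagonal, and permutations of the $M$ spins make its entries equal. Call their common value $\chi$. Since $\Gamma(q)=q$ on the support,
$$
\chi=1-\int q\,d\mu=\int_0^1x\,dq,\qquad f'(0)=t\chi^2-1 .
$$

Differentiating Eq. (3) in $t$ gives $\partial_t\Phi(0,0)=\frac12\int_0^1\mathbb E[\Delta\Phi+x|\nabla\Phi|^2]\,dq$. The function $P$ is convex in $\sqrt t$ and is touched from above by the differentiable function $\mathcal P(\mu,\cdot)$. The two have the same derivative, and Eq. (20) yields
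$$
\frac{dP}{d\sqrt t}=\frac{K\sqrt t}2\left(1-\int q^2d\mu\right)\ge\frac{K\sqrt t}2\,\chi .
$$
The left side is at most the limit of $\overline{\max(-H)}/NT_c$. This is a maximum of $|\Omega|^N$ Gaussian variables, and $H/T_c$ has variance at most $NK/2$. So the left side is at most $\sqrt{K\ln|\Omega|}$, and at every temperature
$$
f'(0)\le\frac{4\ln|\Omega|}K-1 .\tag{21}
$$
In the cases of Eq. (12) this is negative. Zero is then an isolated point of the support, and hence an atom.

To make the gap uniform in $T$, put $\varphi(q,h)=\Phi(q,\sqrt t\,h)/\sqrt t$. It obeys
$$
\partial_q\varphi+\tfrac12\left(\Delta\varphi+\sqrt t\,x|\nabla\varphi|^2\right)=0,\qquad |\nabla\varphi|^2\le K .
$$
For $q\le1/2$ we have $\sqrt t\,x(q)\le2\sqrt t\,\chi\le2$. Interior regularity for the heat equation then bounds $\nabla^3\varphi$ on $q\le1/4$ in terms of $K$ alone. Thus $f''\le t^2A=\mathbb E|\nabla^3\varphi|^2/K$ is bounded above there, independently of $t$. Together with Eq. (21), this gives $f<0$ on a fixed interval $(0,q_0)$, and result 4 follows.

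## III. Discussion

The smallest $M$ with a discontinuous transition is $p/2+2$ for every even $p\ge4$ except $p=6$, where it is 6. For odd $p/2$ this happens although $w_2=0$.

We have considered only integer $M$, for which there is a Hamiltonian. The noninteger threshold of Ref. [6] depends on how the coefficients are continued. Setting $x=\rho=M-2$ and $n_4=0$ in Eq. (14) reproduces their value $2+\sqrt2/3$. Keeping the polynomial $n_4=3\binom M4$ gives $(21+\sqrt{57})/12\simeq2.379$. Both agree with result 2 at $M=2$ and $3$.

The Gardner solution of Ref. [6] was computed at $M=2.5$. Result 4 shows that its form cannot extend to any integer $M\ge6$ at $p=4$. Whatever further symmetry breaking occurs in those models, $q(x)$ keeps a jump from zero, as in Ref. [1].

Result 1 shows that the fully connected model simulated in Ref. [7] is discontinuous in the thermodynamic limit, which supports the finite-size explanation given there. A model with well separated temperatures may be easier to study. For $(M,p)=(7,6)$, Eq. (11) guarantees $T_g>1.34\,T_c$.

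Several questions remain open. Our $M_0(p)$ is not explicit. For the discontinuous cases below it we have proved the jump, but exact 1RSB is conditional on the single-site statement (15). We have not shown that the jump persists to $T=0$ for $(4,4)$ and $(5,4)$. Nor have we addressed the location of a Gardner transition, or fluctuations in finite dimensions.

## Appendix A: Bounds on $D(s)$

### 1. A single Ising spin

For one spin, $y$ has density proportional to $e^{-y^2/2s}\cosh y$. Put $\theta=\tanh y$ and $m_{2j}=\mathbb E\theta^{2j}$, so that $m=m_2$. Equation (5) gives $m'=\mathbb E(1-\theta^2)^2=1-2m+m_4$.

We compare the law of $\theta$ with the density proportional to $(1-\theta^2)^{1/(2m)-3/2}$, whose moments are
$$
\bar m_{2j}=\prod_{i=0}^{j-1}\frac{(2i+1)m}{1+2im}.
$$
Up to a constant, the logarithm of the ratio of the two densities is $m^{-1}\ln\cosh y-y^2/2s$, which is concave in $y^2$. So the first density exceeds the second on a single interval of $\theta^2$.

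Subtract from $\theta^{2j}$ the linear function of $\theta^2$ which agrees with it at the ends of that interval. The remainder is nonpositive inside the interval and nonnegative outside. The two laws have the same second moment, and so $m_{2j}\le\bar m_{2j}$.

The case $j=2$ gives
$$
\frac{ds}{dm}\ge\frac{1+2m}{1-m^2}\ge1+2m+m^2+2m^3+m^4 ,
$$
and hence $s-m\ge m^2+m^3/3+m^4/2+m^5/5+m^6/3$. Multiplying these bounds and integrating,
$$
\frac{s^2}4-\psi=\frac12\int_0^s(s-m)\,ds\ge\frac{m^3}6+\frac{7m^4}{24}+\frac{13m^5}{60}+\frac{53m^6}{180}+\frac{29m^7}{140}.\tag{A1}
$$

For $j\ge2$, the product formula and $(2j-2)(2j+2)\ge2j(2j-1)$ give
$$
\frac{\bar m_{2j}}{2j(2j-1)}\le m\left(\frac{\bar m_{2j-2}}{2j}-\frac{\bar m_{2j}}{2j+2}\right).
$$
The sum telescopes, and so
$$
I\equiv\sum_{j\ge1}\frac{m_{2j}}{2j(2j-1)}\le\frac m2+\frac{m^2}4 .\tag{A2}
$$

We also need the monotonicity of $\eta=sm'/m$. Let $v(y)=\int_0^y{\rm sech}^3$. Integration by parts shows that $\eta$ is the average of
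$$
\frac y{\sinh y}\cdot\frac{v(y)}{\tanh y}
$$
with weight $e^{-y^2/2s}\sinh^2y/\cosh y$. Both factors decrease in $|y|$, the second being an average of ${\rm sech}$ over $[0,|y|]$. Increasing $s$ tilts the weight to larger $|y|$. Hence $\eta$ decreases strictly from 1 to 0.

Finally, $m'\ge(1-m)^2$ and $s\ge m+m^2$ give $\eta\ge(1+m)(1-m)^2$, which is at least $3/8$ for $m\le1/2$. Equation (17) therefore implies $r_*>1/2$.

### 2. Comparison with erasures

Order the components of $\Psi^0$, and let $a_\alpha$ be the mean of $\Psi^0_\alpha$ given the earlier components of $y$. The conditional density of $y_\alpha$ is the single-spin density multiplied by $1+a_\alpha\theta$. The chain rule for relative entropy and the symmetry of $\theta$ give
$$
D=K\psi+\sum_\alpha\sum_{j\ge1}\frac{m_{2j}\,\mathbb Ea_\alpha^{2j}}{2j(2j-1)}\le K\psi+I\sum_\alpha\mathbb Ea_\alpha^2 .
$$

We bound $\mathbb Ea_\alpha^2$ by the information-percolation argument of Ref. [16]. Fix an earlier component $\alpha'$ and condition on the other earlier observations. Let $v$ be the conditional mean of $\Psi^0_{\alpha'}$. If $\Psi^0_{\alpha'}$ is also given, the mean of $\Psi^0_\alpha$ has the form $c_0+c_1\Psi^0_{\alpha'}$.

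The modulus of $\theta=\tanh y_{\alpha'}$ is independent of $\Psi^0$. Given this modulus, the sign of $\theta$ is a noisy copy of $\Psi^0_{\alpha'}$ with correlation $|\theta|$. Observing $y_{\alpha'}$ therefore raises the mean square of the estimate of $\Psi^0_\alpha$ by
$$
c_1^2\,\mathbb E\frac{\theta^2(1-v^2)^2}{1-\theta^2v^2}\le c_1^2\,m(1-v^2).
$$
The right side is the gain from revealing $\Psi^0_{\alpha'}$ exactly with probability $m$, and revealing nothing otherwise. We may thus replace the observations by such erasure channels, one at a time, without decreasing $\mathbb Ea_\alpha^2$.

After the replacement, $a_\alpha^2$ is one if $\Psi_\alpha$ is a product of earlier revealed components, and zero otherwise. The sum of these probabilities is $\mathcal N/m$, where $\mathcal N$ is the expected number of independent product relations among the revealed components. With Eq. (A2),
$$
D\le K\psi+\left(\frac12+\frac m4\right)\mathcal N .\tag{A3}
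$$

### 3. Proof of Eq. (13)

For $M=k$ there are no relations. For $M=k+1$ the components are $S_i\prod_jS_j$. They have no relation if $M$ is even, and a single relation, involving all $K=M\ge3$ components, if $M$ is odd.

When $\mathcal N=0$, Eq. (13) follows at once from Eqs. (A1) and (A3). Otherwise $\mathcal N=m^K\le m^3$, and
$$
\frac{Ks^2}4-D\ge\frac{m^3}2+\frac{7m^4}8-\frac{m^3}2-\frac{m^4}4>0 .
$$

For $(M,p)=(5,6)$, label each triple by its complement, an edge of the complete graph on five vertices. A product of components is one exactly when the number of edges is even and every vertex has even degree. So $n_3=n_5=0$ and $n_4=15$, and no set of five edges contains two relations.

Flipping $1,2,3,4,5$ spins leaves $4,4,6,6,0$ components unchanged. Hence every set of six or more components has rank five, except for fifteen six-element sets of rank four. Summed over all sets of size $j=4,\dots,10$, the numbers of independent relations are therefore
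$$
15,\ 90,\ 225,\ 240,\ 135,\ 40,\ 5 .
$$
Weighting these by $m^j(1-m)^{10-j}$ gives
$$
\mathcal N=15m^4-60m^7+90m^8-50m^9+10m^{10}.
$$
It follows that $(6+3m)\mathcal N\le90m^4+45m^5-360m^7+360m^8$. Rounding down the coefficients from Eq. (A1), we find
$$
\frac{12}{m^3}\left(\frac{Ks^2}4-D\right)\ge20-55m-19m^2+35m^3+384m^4-360m^5 .
$$
Put $m=v/(1+v)$ and multiply by $(1+v)^5$. The right side becomes
$$
20+45v-39v^2-152v^3+277v^4+5v^5 .
$$
This is positive for $v>0$, because the arithmetic-geometric mean inequality gives $20+20v^4\ge40v^2$ and $27v+250v^4\ge225v^3$. Equation (13) is proved.

For $(3,4)$ the single-site problem is that of the four-state Potts model, which has also been analyzed in connection with reconstruction on trees [17].

## Appendix B: Overlap fluctuations on one site at large $M$

Here we prove Eq. (18). Let $\nu$ be the joint average over $y$ and independent posterior replicas $S^1,S^2,\dots$. By Bayes' rule these replicas are exchangeable with $S^0$. Put
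$$
r_{ab}=\frac{S^a\cdot S^b}M,\qquad R_{ab}=\frac{\Psi^a\cdot\Psi^b}K=r_{ab}^k+O(1/M).
$$
Since $(k-1)\eta_*<1$, the implicit function theorem gives a solution $r\to r_*$ of $r=m(\gamma)$, with $\gamma=\kappa r^{k-1}$. Let $X_{ab}=|r_{ab}|-r$.

### 1. Concentration

Let $\mathcal H_s=\sqrt s\,z\cdot\Psi^1+sKR_{01}$ and $\mathcal Z_s={\rm Av}\,e^{\mathcal H_s}$. For $s'=(1+\delta)^2s$ we have the identity
$$
\left\langle e^{\delta\mathcal H_s+\delta(1+\delta)sKR_{01}}\right\rangle=\mathcal Z_{s'}/\mathcal Z_s .
$$
Fix a small $\delta$. Outside an event of probability exponentially small in $M$, the following three statements hold.

- The logarithm of the right side is at most $sK[\delta(1+r_*^k)+o(\delta)]$. This follows from Gaussian concentration, $\mathbb E\ln\mathcal Z_s=D+Ks/2$, and the value of $\mathcal D'(\kappa_*)$.
- The exponent on the left obeys a bound of the same form, by Markov's inequality.
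- $|\mathcal H_s-sK|\le|\delta|sK$. Indeed $\mathcal H_s=y\cdot\Psi^1$ has the law of $y\cdot\Psi^0$, which is Gaussian with mean and variance $sK$.

Together they give $\delta R_{01}\le\delta r_*^k+o(\delta)$. Taking both signs of $\delta$, any fixed deviation of $R_{01}$ from $r_*^k$ has exponentially small probability. Hence
$$
g\to r_*^k,\qquad \nu|X_{12}|\to0,\qquad \nu|X_{12}|^3=o\left(\nu X_{12}^2+1/M\right).\tag{B1}
$$

### 2. Cavity equations

We use Talagrand's cavity interpolation, which was applied to the spiked matrix model in Ref. [18]. Write $S=(S^-,\epsilon)$, with $\epsilon=S_M$. Let $\langle\cdot\rangle_-$ be the posterior of the first $M-1$ spins given the observations not involving $\epsilon$, with $\epsilon$ uniform. For a function $F$ of $n$ replicas,
$$
\nu(F)=\mathbb E\,\frac{\langle F\,\omega^1\cdots\omega^n\rangle_-}{\langle\omega\rangle_-^{\,n-1}},\qquad \omega=e^{\epsilon h(S^-)-{\rm Var}(h)/2}.\tag{B2}
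$$
Here $h$ is an independent centered Gaussian field with covariance $\kappa r_{ab}^{k-1}+O(1/M)$. The power is $n-1$ because the law of the observations contributes one factor of $\langle\omega\rangle_-$.

For even $k$ we fix the global sign. Draw one reference replica from $\langle\cdot\rangle_-$, and keep from each pair $\pm S^-$ one member having nonnegative overlap with it. Sign-invariant observables are unchanged. The concentration result applies also to $M-1$ spins, and $r_*>1/2$. So for either parity of $k$, all overlaps are now positive outside an exponentially small event. Outside that event $X_{ab}=X^-_{ab}+\epsilon^a\epsilon^b/M$, where $X^-_{ab}=M^{-1}\sum_{i<M}S_i^aS_i^b-r$.

Define $\nu_u$ by replacing $h$ in Eq. (B2) with $\sqrt u\,h+\sqrt{(1-u)\gamma}\,z_0$, where $z_0$ is a standard Gaussian variable. Integration by parts gives
$$
\nu_u'(F)=\sum_{a<b\le n}\nu_u(FU_{ab})-(n-1)\sum_{a\le n}\nu_u(FU_{a,n+1})+\binom n2\nu_u(FU_{n+1,n+2}),\tag{B3}
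$$
where
$$
U_{ab}=\epsilon^a\epsilon^b\left[cX^-_{ab}+O\big((X^-_{ab})^2+1/M\big)\right],\qquad c=(k-1)\gamma/r .
$$
The $U_{ab}$ are bounded. By Gronwall's inequality, all the $\nu_u$ are comparable up to constants on nonnegative functions.

At $u=0$ the $\epsilon^a$ are independent of the other spins, and $\nu_0(\epsilon^1\epsilon^2)=r$. The covariances of $\epsilon^1\epsilon^2$ with $\epsilon^1\epsilon^2$, $\epsilon^1\epsilon^3$ and $\epsilon^3\epsilon^4$ are
$$
P_0=1-r^2,\qquad P_1=r-r^2,\qquad P_2=m_4(\gamma)-r^2 .
$$

Let $V_0,V_1,V_2$ be $\nu(X_{12}X_{ab})$ for $ab=12,13,34$. Symmetry between the $M$ spins gives
$$
V_j=\nu\big((\epsilon^1\epsilon^2-r)X^-_{ab}\big)+\frac{P_j+o(1)}M .
$$
The first term vanishes at $u=0$, and we expand it to first order in $u$ using Eq. (B3). We then replace $\nu_0(X^-X^-)$ by $\nu(XX)$. By Eq. (B3) and Hölder's inequality, the errors in both steps are $O(\nu|X_{12}|^3+\nu|X_{12}|/M+M^{-2})$. Using Eq. (B1) and collecting terms,
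$$
V_j=\frac{P_j}M+c\sum_{l}\mathsf A_{jl}V_l+o(V_0+1/M),
$$
$$
\mathsf A=\begin{pmatrix}P_0&-2P_1&P_2\\ P_1&P_0-P_1-2P_2&-2P_1+3P_2\\ P_2&4P_1-6P_2&P_0-6P_1+6P_2\end{pmatrix}.
$$

The row vector $(1,-2,1)$ is a left eigenvector with eigenvalue $P_0-2P_1+P_2=m'(\gamma)$. The row vector $(1,-3,2)$ has eigenvalue $m'-(r-m_4)\le m'$. The trace shows that the third eigenvalue is $m'$ again.

Since $cm'\to(k-1)\eta_*<1$, the matrix $1-c\mathsf A$ has a bounded inverse. Thus $V_0=O(1/M)$, and
$$
M(V_0-2V_1+V_2)\to\frac{m'(\gamma_*)}{1-(k-1)\eta_*}.
$$

Finally, by Eq. (5), $Kg'$ is the mean trace of the squared posterior covariance of $\Psi$. Therefore
$$
g'=\frac K4\,\nu\left[(R_{12}-R_{13}-R_{24}+R_{34})^2\right]=K\left[k^2r^{2k-2}(V_0-2V_1+V_2)+o(1/M)\right].
$$
Using $sK=\kappa M/k$ and $g\to r_*^k$, we obtain Eq. (18).
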